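\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corr}{\bf Corollary}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Additive shifts of almost-subgroups: a short proof]
{On additive shifts of multiplicative almost-subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof from first principles that
$$
  \max(|AB|, |(A+d)C|) \geq \tfrac14 |A|^{5/4}
$$
whenever $A, B, C \subset \F_p$ have the same size, at most $p^{2/3}$, and
$d \neq 0$. This contains Zhelezov's theorem, which has the exponent $1+1/26$ for
sets of size at most $\sqrt{p}$. The argument consists of two dimension counts and
of counting roots of polynomials in one variable. It needs no incidence theorem, no
sumset inequality and no form of B\'ezout's theorem.
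\end{abstract}

\maketitle

\section{Introduction}

One form of the sum-product phenomenon says that the multiplicative structure of a
small subset of $\F_p$ cannot survive a translation. Such structure is measured by
the size of product sets $AB = \{ab : a \in A, \, b \in B\}$. Below, $X \gg Y$ means
that $X \geq cY$ for an absolute constant $c>0$, and polynomials are always formal
polynomials rather than functions.

For $|A| \leq \sqrt{p}$, Garaev and Shen \cite{GaraevShen} showed that
$|A(A+1)| \geq |A|^{1+\delta-o(1)}$ with $\delta = 1/105$, and Jones and
Roche-Newton \cite{JonesRN} reached $\delta = 1/56$. The main theorem of Zhelezov
\cite[Theorem 1]{Zhelezov} is the estimate
\begin{equation} \label{eq:Zhelezov}
  \max(|AB|, |(A+d)C|) \gg |A|^{1+1/26}
\end{equation}
for $|A|=|B|=|C| \leq \sqrt{p}$ and $d \neq 0$. His proof uses Pl\"unnecke--Ruzsa
inequalities and an energy bound from \cite{RNRS}, which rests on Rudnev's
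point-plane incidence theorem \cite{Rudnev}. The later improvements for $A(A+1)$ by
Stevens and de Zeeuw \cite{SdZ} and by Warren \cite{Warren} depend on Rudnev's
theorem as well.

Recently Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MiaoXie} proved
the Szemer\'edi--Trotter theorem in positive characteristic. Yu \cite{Yu} explains
both proofs, and Zhi \cite{Zhi} gives applications to shifted products. Together
with the argument of Elekes \cite{Elekes}, this theorem yields (\ref{eq:Zhelezov})
with the exponent $5/4$ for $|A| \leq p^{2/3}$, and it is the simplest earlier route
that we know. So the following estimate is known up to its constant, and the point
of this note is its proof.

\begin{theorem} \label{thm:main}
Suppose that $A, B, C \subset \F_p$ satisfy $|A|=|B|=|C| \leq p^{2/3}$, and that
$d \in \F_p$ is non-zero. Then
$$
  \max(|AB|, |(A+d)C|) \geq \tfrac14 |A|^{5/4}.
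$$
In particular, \textup{(\ref{eq:Zhelezov})} holds.
\end{theorem}

We begin as Miao and Xie do, with an auxiliary polynomial in the style of Stepanov's
method. Its construction, and its vanishing on Elekes's lines
$t \mapsto (bt, c(t+d))$, are theirs up to a projective change of coordinates; see
\cite[Sections 3.1 and 3.2]{Yu}. The simplification lies in what follows. Both
\cite{Lewko} and \cite{MiaoXie} go on to split an auxiliary polynomial into
irreducible factors, establish coprimality with a derivative, prove a B\'ezout-type
bound, and count a set of exceptional points or lines separately. We need none of
these steps. The lines with a given $b$ all pass through the point $(-bd,0)$, so
setting $y=0$ leaves a question about multiple roots in one variable, which a second
dimension count settles.

That count replaces the Wronskian bound for multiple roots in a space of polynomials,
for which see \cite{GK}; a Wronskian also appears in the incidence paper \cite{PSTX}.
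The device of finding a differential equation by linear algebra, and then looking at
the roots of its leading coefficient, is not new either; see for instance
\cite{GKP}. Finally, a two-page proof of the incidence theorem has just been posted
\cite{TwoPage}. Its text was not available to us, so the comparison above does not
cover it and we cannot exclude an overlap.

Section \ref{section:proof} contains the whole proof and uses none of the works
cited. Section \ref{section:fields} comments on other fields.

\section{Proof of Theorem \ref{thm:main}} \label{section:proof}

Let $N = |A|$. Since $|AB| \geq N$, we may assume that $N \geq 5$. Delete one element
from each of $A, B, C$ so that none of $A+d$, $B$, $C$ contains $0$. The sets now
have size $n = N-1$. Put $s = \lfloor \sqrt{n} \rfloor - 1 \geq 1$, so that
$$
  sn < p \qquad \text{and} \qquad s(s+1) < n-s.
$$
We will show that
\begin{equation} \label{eq:goal}
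  |AB|\,|(A+d)C| > sn^2/3.
\end{equation}
This suffices, as $3s \geq s+2 \geq \sqrt{N}$ and $n \geq 4N/5$ give
$sn^2/3 \geq N^{5/2}/16$. Suppose that (\ref{eq:goal}) fails.

\medskip
\noindent\emph{Step 1: an auxiliary polynomial.}
There is a non-zero $F \in \F_p[x,y,z]$, of total degree less than $sn$ in $x,y$ and
of degree less than $s$ in $z$, such that
\begin{equation} \label{eq:contact}
  h^s \mid F\bigl(u+(u+dz)h, \; v+vh, \; z\bigr) \quad \text{in } \F_p[h,z]
\end{equation}
for all $u \in AB$ and $v \in (A+d)C$. Indeed, each $z$ introduced by this
substitution comes with a factor $h$, so the coefficient of $h^k$ has degree less
than $s+k$ in $z$. Each pair $(u,v)$ therefore imposes at most
$\sum_{k=0}^{s-1}(s+k) < 3s^2/2$ homogeneous linear conditions on $F$. This makes at
most $s^3n^2/2$ conditions in all, whereas $F$ has
$s\binom{sn+1}{2} > s^3n^2/2$ coefficients.

\medskip
\noindent\emph{Step 2: restriction to $y=0$.}
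For $b \in B$ and $c \in C$, the polynomial $f(t) = F(bt, c(t+d), b)$ has degree less
than $sn$. If $a \in A$, then (\ref{eq:contact}) with $u = ab$, $v = (a+d)c$ and
$z = b$ reads
$$
  h^s \mid f\bigl(a+(a+d)h\bigr).
$$
As $a+d \neq 0$, we see that $f$ vanishes to order at least $s$ at each of the $n$
points of $A$. Hence $f = 0$.

Write $F = y^e G$ with $Q(x,z) := G(x,0,z) \neq 0$. Since $c \neq 0$, we still have
$G(bt, c(t+d), b) = 0$. Thus $G(x,y,b)$, as a polynomial in $y$ over $\F_p[x]$,
vanishes at the $n$ distinct elements $cb^{-1}(x+bd)$, $c \in C$. It is therefore a
multiple of $\prod_{c \in C} \bigl(y - cb^{-1}(x+bd)\bigr)$, and setting $y=0$ gives
\begin{equation} \label{eq:root}
  (x+bd)^n \mid Q(x,b) \qquad \text{for all } b \in B.
\end{equation}

\medskip
\noindent\emph{Step 3: a differential equation.}
Consider the $(n-s)n$ polynomials
$$
  x^i \, \partial_x^j Q(x,z), \qquad 0 \leq i < n-s, \quad 0 \leq j < n.
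$$
They have degree less than $(s+1)n$ in $x$ and less than $s$ in $z$. Since
$s(s+1)n < (n-s)n$, they are linearly dependent. In other words,
\begin{equation} \label{eq:ode}
  \sum_{j=0}^{r} g_j(x) \, \partial_x^j Q(x,z) = 0
\end{equation}
for some $r<n$ and some $g_j \in \F_p[x]$ of degree less than $n-s$, with
$g_r \neq 0$.

As $d \neq 0$, fewer than $n-s$ values of $b$ satisfy $g_r(-bd) = 0$. As $Q \neq 0$
has degree less than $s$ in $z$, fewer than $s$ values of $b$ make $Q(x,b)$ the zero
polynomial. Choose $b \in B$ of neither kind, and let $\mu$ be the multiplicity of
$-bd$ as a root of $Q(x,b)$. By (\ref{eq:root}),
$$
  r < n \leq \mu < sn < p,
$$
so for $j \leq r$ the derivative $\partial_x^j Q(x,b)$ vanishes at $-bd$ to order
exactly $\mu - j$. Now put $z=b$ in (\ref{eq:ode}). The term with $j=r$ vanishes at
$-bd$ to order exactly $\mu - r$, and every other term vanishes to a higher order.
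The sum cannot be zero. This contradiction proves (\ref{eq:goal}) and
Theorem \ref{thm:main}. \qed

\medskip
The two special cases singled out in \cite[Theorem 1]{Zhelezov} follow at once.

\begin{corr}
If $A \subset \F_p$ and $|A| \leq p^{2/3}$, then
$$
  |A(A+1)| \geq \tfrac14 |A|^{5/4}
$$
and
$$
  \max(|AA|, |(A+1)(A+1)|) \geq \tfrac14 |A|^{5/4}.
$$
\end{corr}
\begin{proof}
Apply Theorem \ref{thm:main} with $d=1$, taking $(B,C)$ to be $(A+1, A)$ and then
$(A, A+1)$.
\end{proof}

\section{Other fields} \label{section:fields}

The prime $p$ entered the proof only in Step 3, through the fact that
$\mu(\mu-1)\cdots(\mu-j+1) \neq 0$ in the field. So Theorem \ref{thm:main} holds,
with the same proof, in every field of characteristic $p$ when $|A| \leq p^{2/3}$,
and for all finite sets in characteristic zero. Some restriction is needed in
positive characteristic, as one sees by taking $d=1$ and $A=B=C$ a finite subfield.
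The further results of \cite{Zhelezov}, on subsets of $\F_{p^m}$ that meet subfield
cosets sparsely and on Gauss sums, allow sets much larger than the characteristic.
We do not reprove them here.

\end{document}
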